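# Directrices of closed timelike curves in the (1+2)-Einstein universe and the HOMFLYPT polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generic closed timelike curve in the $(1+2)$-Einstein universe determines two transversal curves in the contact 3-sphere, called its directrices. We prove that every transversal link with two components arises in this way, and we determine the possible linking and Bennequin numbers for each Maslov index. From Maslov index two onward, these numbers satisfy no relation. The Maslov index nevertheless restricts the knots, by forcing certain coefficients of their HOMFLYPT polynomials to be divisible by high powers of 2. In particular, the Maslov index needed to realize a knot is unbounded, even among transversal unknots.

## 1. Introduction

The light rays of a three-dimensional spacetime form, in good cases, a contact 3-manifold, in which each event appears as a Legendrian circle. This turns questions about causality into questions about knots and links [NT]. For the Einstein universe $\mathcal E^{1,2}$ the correspondence is linear: events are oriented Lagrangian planes of $\mathbb R^4$, and hence Legendrian great circles of $S^3$ [BCDGM].

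Dzhalilov, Musso and Nicolodi [DMN] constructed a canonical conformal frame along any generic timelike curve of $\mathcal E^{1,2}$. From it they obtained two transversal curves $\Gamma,\Gamma^*$ of $S^3$, the *directrices*. For a family of closed homogeneous curves, they showed that the directrices are positive torus knots and computed their linking and Bennequin numbers. They asked how the invariants of transversal knots, both classical and non-classical, reflect the conformal geometry of a closed timelike curve. Subsequent work has treated the conformal variational problem [EMN, Mu] and homogeneous transversal knots in CR geometry [MNS]. To our knowledge, it was not known which knots occur as directrices, or whether the Maslov index restricts them.

This paper has three aims. One is to show that every transversal link with two components occurs. Another is to find all relations between the Maslov index and the classical invariants. The principal aim is to prove a restriction of a different kind.

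For a transversal knot $K$, let $\mathbf b(K)$ be its Bennequin number and $P_0(K;v)$ its HOMFLYPT polynomial at $z=0$. Expand
$$(1-v^2)\,v^{-\mathbf b(K)-1}P_0(K;v)=\sum_{e\ge1}c_e(K)\,(1-v^2)^e .$$
Let $s_2(e)$ be the number of ones in the binary expansion of $e$. We prove that, if $K$ is a directrix of a closed curve with Maslov index $m$ and symplectic spin $\sigma^*\in\{1,\frac12\}$, then
$$\operatorname{ord}_2 c_e(K)\ \ge\ s_2(e)+1-\frac{2m}{\sigma^*}\qquad\text{for every } e\ge 1 .$$
It follows, for instance, that the connected sum of $2^d-1$ figure-eight knots requires Maslov index at least $d/4$.

The material is arranged as follows. Section 2 describes timelike curves as positive curves of Lagrangian planes. It identifies the directrices with the eigenlines of the Lagrangian Schwarzian derivative (cf. [Ov, AD]).

Section 3 proves the realization theorem (Theorem 6). A closed $n$-braid with two components occurs in every Maslov index $m\ge n$, and a closed $n$-braid knot occurs as a directrix for every $m\ge (n+1)/2$. The proof uses Gromov's convex integration [Gr], which has been applied to knots with prescribed Euclidean invariants in [Gh, GR].

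Section 4 treats the classical invariants (Theorem 7). In Maslov index one the directrices belong to two explicit sequences of torus links. In any higher index, all linking numbers and all pairs of odd Bennequin numbers occur together.

Section 5 proves the divisibility theorem (Theorem 12) and the resulting lower bounds (Corollary 13). The argument is an induction on the index, based on the skein relation of Lickorish and Millett [LM]. It starts from the appearance of Catalan numbers in the HOMFLYPT polynomials of torus knots, a known phenomenon [Go].

Our lower bounds are logarithmic in the number of strands, while our upper bound is linear. The true order of growth remains open.

## 2. Timelike curves and Lagrangian planes

### 2.1. Positive loops

Identify $\mathbb R^4$ with $\mathbb C^2$, with symplectic form $\omega(z,w)=\operatorname{Im}(\bar z_1w_1+\bar z_2w_2)$. The contact form of $S^3$ is $\zeta=\omega(x,dx)$. A curve is *transversal* if $\zeta(x')>0$. Two transversal links are *contact isotopic* if they are isotopic through transversal links.

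The Einstein universe $\mathcal E^{1,2}=S^1\times S^2$ is the space of null rays of $\mathbb R^{2,3}$. We identify it with the space $\mathrm U(2)/\mathrm{SO}(2)$ of oriented Lagrangian planes, and use the following standard facts (see [BCDGM] and [DMN, §6.2]).

- Opposite rays give the two orientations of one plane. Two planes meet nontrivially exactly when the corresponding rays are orthogonal.
- The velocity of a curve $L(t)$ is the quadratic form $q(x,x)=\omega(x,x')$ on $L(t)$, where $x$ is extended to any section of $L$. The curve is timelike and future-directed exactly when $q>0$.
- The Maslov index of a closed timelike curve is the degree of its $S^1$-component. It equals the degree of the complex determinant of an oriented orthonormal basis of $L(t)$.

All timelike curves will be future-directed.

**Definition 1.** A *positive loop* is a smooth loop $L$ of unoriented Lagrangian planes with $q>0$. Its *index* $\mu$ is the degree of the squared determinant. A loop $x$ in $S^3$, with the same period, is *carried* by $L$ if $x(t)\in L(t)$ for all $t$.

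A carried loop is a transversal immersion, since $\zeta(x')=q(x,x)$. A closed timelike curve of Maslov index $m$ gives a positive loop of index $2m$. Any positive loop lifts, in a suitable *time parameter*, to
$$\gamma(t)=(e^{it},\beta(t)),\qquad |\beta'|<1,\qquad \beta(t+\pi\mu)=(-1)^\mu\beta(t).\tag{2.1}$$

**Lemma 1.** *In the time parameter, $L(s)\cap L(t)=0$ whenever $0<|s-t|\le\pi$. Consequently $\mu\ge2$, and the planes of a positive loop of index two are pairwise transverse.*

*Proof.* The spherical distance $d$ from $\beta(s)$ to $\beta(t)$ is less than $|s-t|$. Hence $\langle\gamma(s),\gamma(t)\rangle=\cos d-\cos(s-t)>0$. The other assertions follow because $L$ has period $\pi\mu$. ∎

**Lemma 2.** *Any two positive loops of the same index are homotopic through positive loops. For even index, the same holds for oriented loops.*

*Proof.* Put $p=\beta(0)$. After a small perturbation, $\beta$ avoids $-p$ on $(0,\pi\mu)$ and $\beta'(\pi\mu)\ne0$. For $0<\tau<\pi\mu$, replace $\beta|_{[0,\tau]}$ by the minimizing geodesic from $p$ to $\beta(\tau)$, traversed at constant speed. As $\tau\to\pi\mu$, these paths converge to a constant if $\mu$ is even, and to half a great circle if $\mu$ is odd. In each case the limit is unique up to a rotation.

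Extend the paths by the periodicity in (2.1). They depend continuously on $\tau$ and have Lipschitz constant at most $\max|\beta'|<1$. Convolution in $t$, followed by radial projection to $S^2$, gives the required homotopy of smooth curves. ∎

We shall often use the *model curves* and their unit sections
$$L(t)=e^{i\theta(t)}\mathbb R\times e^{i\varphi(t)}\mathbb R,\qquad x_a=(\cos a\,e^{i\theta},\ \sin a\,e^{i\varphi}),\tag{2.2}$$
where $\theta',\varphi'>0$ and $a=a(t)$. In the oriented basis $(e^{i\theta},0),(0,e^{i\varphi})$, we have $q=\operatorname{diag}(\theta',\varphi')$.

### 2.2. Transversal knots and closed braids

Consider the circles $\mathsf A=\{z_2=0\}$ and $\mathsf B=\{z_1=0\}$ of $S^3$. A *closed braid* is a link disjoint from $\mathsf B$ along which $\arg z_1$ has positive derivative. On each *page* $\{\arg z_1=\text{const}\}$ we use the coordinate $w=z_2/|z_1|$.

Off $\mathsf B$, the form $\zeta$ is a positive multiple of $d\arg z_1+\operatorname{Im}(\bar w\,dw)$. Thus shrinking $w$ preserves transversality, and transversal closed braids that are isotopic as closed braids are contact isotopic.

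We also use the following facts [Be, Et].

- Every transversal link is contact isotopic to a closed braid. Positive Markov stabilization preserves its contact isotopy class.
- The Bennequin number of a transversal knot is odd and equals the writhe of a generic front projection. For a closed braid, it is the exponent sum minus the number of strands.

### 2.3. The strain vector and the directrices

A timelike curve is *generic* if its conformal strain density never vanishes. By [DMN, §6.3], its canonical frame lifts to a symplectic frame $(M_1,\dots,M_4)$, with $(M_3,M_4)$ an oriented basis of $L$. In the conformal parameter,
$$\begin{aligned}
M_1'&=\tfrac k2M_2+\tfrac{h-1}{\sqrt2}M_3,& M_2'&=-\tfrac k2M_1+\tfrac{h+1}{\sqrt2}M_4,\\
M_3'&=-\tfrac1{\sqrt2}M_1+\tfrac k2M_4,& M_4'&=-\tfrac1{\sqrt2}M_2-\tfrac k2M_3,
\end{aligned}\tag{2.3}$$
where $h,k$ are the conformal curvatures. The directrices are $\Gamma=M_3/|M_3|$ and $\Gamma^*=M_4/|M_4|$.

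Along a closed curve the lift is periodic or antiperiodic. The *symplectic spin* $\sigma^*$ is $1$ or $\frac12$ accordingly. Traversing the curve once or twice, we see that **each directrix is carried by a positive loop of index $2m/\sigma^*$**.

Now let $\gamma$ be any timelike curve. Write $L(t)$ locally as the graph of a symmetric matrix $S(t)$, so that $q=S'$. Call an oriented $q$-orthonormal frame $X=(U,SU)$ of $L$ *normal* if $X''$ lies in $L$. This condition is the equation $2S'U'+S''U=0$, which preserves $q$-orthonormality. Normal frames therefore exist and are unique up to a constant rotation.

Write $X''=-XQ$, and regard $Q$ as an endomorphism of $L$. Differentiating the equation for $U$ shows that $\Sigma=q(Q\,\cdot,\cdot)$ is the symmetric form
$$\Sigma=\tfrac12S'''-\tfrac34S''(S')^{-1}S''.$$
Under a change of parameter $t=t(u)$, the frame is multiplied by $(dt/du)^{-1/2}$, and $Q$ becomes $(dt/du)^2Q$ plus a scalar.

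**Definition 2.** The *strain vector* $Z$ is the class of $\Sigma$ modulo $q$. It is a section of the oriented plane bundle $\mathcal N=\gamma^*T\mathcal E^{1,2}/\mathbb R\gamma'$.

In any local coordinates on $\mathcal E^{1,2}$,
$$Z\equiv\tfrac12\gamma'''+F(\gamma,\gamma',\gamma'')\pmod{\gamma'}\tag{2.4}$$
for a smooth function $F$. To a nonzero class $[\Sigma]$ we associate the line of $L$ on which $\Sigma/q$ is least. This identifies the rays of $\mathcal N$ with the lines of $L$.

For a unit vector $x\in L$, let $x^\perp$ be its rotation through $\pi/2$ with respect to $q$, rescaled to lie in $S^3$.

**Lemma 3.** *A timelike curve is generic if and only if $Z$ never vanishes. In that case $\Gamma$ spans the line associated with $Z$, and $\Gamma^*=\Gamma^\perp$.*

*Proof.* For a generic curve, rotate $2^{1/4}(M_3,M_4)$ through the angle $-\frac12\int k\,du$. By (2.3), the result is a normal frame, and $Q$ has eigenvalues $(h-1)/2$ and $(h+1)/2$ on $M_3$ and $M_4$.

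Conversely, if $Z\neq0$, choose the parameter so that the eigenvalues of $Q$ differ by $1$. Reversing the computation gives a symplectic frame satisfying (2.3). The curve is then generic by [DMN, Proposition 6]. ∎

## 3. Timelike curves with prescribed directrices

### 3.1. Turning a section into a directrix

Let $\gamma$ be a closed timelike curve and $x$ a periodic or antiperiodic unit section of $L$. We call $(\gamma,x)$ *admissible* if $x$ and $x^\perp$ parametrize an embedded link with two components, over one or two periods respectively.

**Proposition 4.** *Let $(\gamma,x)$ be admissible. Arbitrarily $C^2$-close to $\gamma$ there is a simple closed generic timelike curve whose directrices are contact isotopic to $(x,x^\perp)$.*

*Proof.* We first note a stability property.

(S) If $\tilde\gamma$ is $C^1$-close to $\gamma$ and its section $\tilde x$ is $C^0$-close to $x$, then $(\tilde\gamma,\tilde x)$ is admissible and defines a contact isotopic link.

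Indeed, join the two pairs by a path of nearby pairs. All the curves involved are transversal. Points with parameters at distance at most $1$ cannot collide, by Lemma 1. The other pairs of points stay apart by compactness.

Cover the parameter circle by finitely many compact intervals of time length at most $1$. We treat them in succession. Suppose that $\gamma$ is generic, with first directrix $x$, near the union $D$ of the intervals already treated. Let $I$ be the next interval. Choose compact intervals $I'$ and $J$ with $I\subset\operatorname{int}I'$ and $I'\subset\operatorname{int}J$, where $J$ has time length less than $\pi$.

All changes will be supported in $\operatorname{int}J$. Let $R$ be the part of the link with parameter outside $\operatorname{int}J$. The circles $C_t=L(t)\cap S^3$, for $t\in J$, are pairwise disjoint. Call $t\in I'$ *bad* if $C_t$ meets $R$, and *good* otherwise. Any homotopy of $x$ supported at good times is a contact isotopy of the link.

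*Step 1.* Replace $\gamma(t)$ by $\exp(\chi(t)\xi)\gamma(t)$, where $\xi\in\mathfrak{sp}(4,\mathbb R)$ is small and $\chi$ is a cutoff equal to $1$ near $I'$. The symplectic group is transitive on $S^3$. So, for almost every $\xi$, the annulus $\bigcup_{t\in I'}C_t$ becomes transverse to $R$, with boundary disjoint from $R$. There are then finitely many bad times. By (S), we may adjust $x$ so that it is still the first directrix near $D$.

*Step 2.* At each bad time $t_0\in I\setminus D$, add to $\gamma$, in a chart, a term
$$(t-t_0)^3\,\chi_0\big((t-t_0)/\delta\big)\,\eta ,$$
where $\chi_0$ is a cutoff equal to $1$ near $0$. This term has $C^2$-norm $O(\delta)$. By (2.4), we can choose the vector $\eta$ so that $Z(t_0)$ is associated with the line of $x(t_0)$.

The circles at the bad times do not move. By transversality, no new bad times appear when $\delta$ is small. Using (S), make $x$ equal to the first directrix near $t_0$.

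Let $V$ be a nowhere zero section of $\mathcal N$ associated with $x$. We have arranged that $Z$ is a positive multiple of $V$ on an open set $O$ containing $D$ and all bad times in $I$.

*Step 3.* Use an auxiliary Riemannian metric to regard $\mathcal N$ as a complex line bundle inside $\gamma^*T\mathcal E^{1,2}$. Let $\alpha\in(\pi/2,\pi)$ be the first positive zero of the Bessel function $J_0$. Then $e^{i\alpha\sin s}$ has mean zero, so it equals $u'''(s)$ for a periodic function $u$. This is the loop familiar from Nash–Kuiper corrugations.

Choose a smooth $\rho\ge0$, supported at good times in $\operatorname{int}I'$, such that $\rho\sin\alpha>|Z|/|V|$ on $I\setminus O$. Put
$$\gamma_N(t)=\exp_{\gamma(t)}\big(2N^{-3}\rho(t)\,u(Nt)\,V(t)\big).$$
Then $\gamma_N\to\gamma$ in $C^2$. Identifying the normal bundles by parallel transport and projection, we get from (2.4)
$$Z_N=Z+\rho\,e^{i\alpha\sin Nt}\,V+O(1/N).$$

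The number $Z/V+\rho e^{i\alpha\sin s}$ avoids $(-\infty,0]$ for all $s$ and all $t$ in a compact neighborhood of $D\cup I$. On $O$ this holds because $Z/V>0$ and $\alpha<\pi$. Elsewhere it follows from the choice of $\rho$.

For large $N$, we can therefore write $Z_N=e^\lambda V$ on that neighborhood, with $|\operatorname{Im}\lambda|<\pi$. Moreover, $\operatorname{Im}\lambda=0$ off the support of $\rho$. Transfer $x$ to $\gamma_N$ by (S). Then turn $V$ gradually through the angle $\operatorname{Im}\lambda$, cut off outside a smaller neighborhood of $D\cup I$. The associated section moves only on the support of $\rho$, which still consists of good times. At the end it is the first directrix near $D\cup I$.

This completes the induction. A final $C^\infty$-small perturbation makes the timelike curve simple. ∎

### 3.2. Realization of transversal links

**Lemma 5.** *Let $\mathcal L$ be a link whose components are sections $x_a$ of a closed model curve (2.2). Assume the following.*

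1. *It meets $\mathsf B$ in finitely many arcs, each of positive length.*
2. *For each such arc, the limits of $\arg z_1$ on arrival and on departure have representatives $\pi/2<\theta^-<\theta^+<5\pi/2$.*
3. *It crosses the page $\{\arg z_1=\pi/2\}$ at times $t_1,\dots,t_n$, and the $\varphi(t_j)$ are distinct modulo $\pi$.*

*Then $\mathcal L$ is contact isotopic to a closed $n$-braid. Every closed $n$-braid with the same number of strands in each component is obtained, up to contact isotopy, by altering the functions $a$ near the $t_j$. If $|\sin a(t_j)|\le\varepsilon$ for all $j$, the altered arcs can be kept in $\{|z_2|\le2\varepsilon\}$.*

*Proof.* Near an arc on $\mathsf B$, write $z_1=re^{i\psi}$, where $r=|\cos a|$ and $\psi'>0$. Across the arc, let $\psi$ increase from $\theta^-$ to $\theta^+$. Adding a small bump function to $r$ is a $C^1$-small deformation. It makes the link a closed braid and creates no new crossing of the chosen page.

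On that page, the $j$-th strand can be moved freely along the line $\ell_j=e^{i\varphi(t_j)}\mathbb R$ of the $w$-plane. Let $\mathcal X$ be the space of configurations of distinct points $w_j\in\ell_j$. It is the complement in $\mathbb R^n$ of finitely many subspaces of codimension two, so it is connected.

We claim that $\pi_1(\mathcal X)$ maps onto the pure braid group. Place all the points on one half of the unit circle. Bring $w_i$ and $w_j$ close to the origin, let their real coordinates describe a small circle around $(0,0)$, and return them. This is a full twist along the arc formed by the two radii, which is isotopic to the chord $w_iw_j$. These twists are Artin's generators, and the claim follows.

The same holds on nearby pages, where the lines remain distinct. We can therefore insert any pure braid. After conjugation, the desired braid has the same permutation as the given one, with corresponding components matched, so such an insertion suffices. The last assertion holds because $\mathcal X$ is a cone. ∎

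**Theorem 6.** *Every transversal link with two components is contact isotopic to the pair of directrices of a simple closed generic timelike curve. More precisely:*

1. *A closed $n$-braid with two components occurs as $(\Gamma,\Gamma^*)$ in every Maslov index $m\ge n$.*
2. *A closed $n$-braid with one component occurs as $\Gamma$ in every Maslov index $m\ge(n+1)/2$.*

*In both cases the spin can be taken to be $1$.*

*Proof.* By Proposition 4, it suffices to construct admissible pairs with periodic sections.

(1) After positive stabilizations we may assume $n=m$. Let the components have $n_1$ and $n_2$ strands. In (2.2), take $t\in\mathbb R/2\pi\mathbb Z$ and $\theta=(n-1)t$. Let $\varphi$ be a circle diffeomorphism of degree one, to be chosen below. The Maslov index is $n$.

Put $\tau=(2n_1-1)\pi/(n-1)\in(0,2\pi)$, and fix a small $\delta>0$. Choose a smooth function $a_0$ equal to $0$ on $[\delta,\tau-\delta]$, equal to $\pi/2$ on $[\tau+\delta,2\pi-\delta]$, and strictly between these values elsewhere. Then $x_{a_0}^\perp=x_{a_0^*}$, where $a_0^*\in[\pi/2,\pi]$.

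The two curves cross the page $\{\arg z_1=\pi/2\}$ exactly $n_1$ and $n_2$ times. These crossings occur at distinct times and at points of $\mathsf A$. Each curve has one arc on $\mathsf B$, with
$$\theta^-=\pi+(n-1)\delta,\qquad \theta^+=2\pi-(n-1)\delta .$$
Choose $\varphi$ so that its values at the crossing times lie in $(0,\pi)$.

Set $a=a_0+\varepsilon\cos a_0$ and $a^*=a_0^*+\varepsilon\cos a_0^*$. For small $\varepsilon>0$, we have $0<a<a^*<\pi$. Thus $\arg z_2=\varphi(t)$ on both curves, and $(x_a,x_{a^*})$ is embedded. By Lemma 5, we can alter $a$ and $a^*$ to represent the prescribed link, keeping them within $O(\varepsilon)$ of $a_0$ and $a_0^*$.

It remains to restore orthogonality. Define $\check a=a_0+O(\varepsilon)$ by $x_{\check a}^\perp=x_{a^*}$. Let $\hat a$ be a smooth convex combination of $a$ and $\check a$, equal to $a$ where $a_0\le\pi/6$ and to $\check a$ where $a_0\ge\pi/3$. Interpolate the angles linearly from $(x_a,x_{a^*})$ to $(x_{\hat a},x_{\hat a}^\perp)$.

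Only points with $|z_2|\ge c$ move, where $c>0$ is independent of $\varepsilon$. For small $\varepsilon$, every point of the link in that region has $\arg z_2=\varphi(t)$, which determines $t$. At equal times the two sections stay distinct. Hence the interpolation is a contact isotopy, and it ends at an admissible pair.

(2) We may assume $n=2m-1$. Take $\theta=nt$ and $\varphi=t$, with $t\in\mathbb R/\pi\mathbb Z$. This is a closed timelike curve of Maslov index $m$, and $x_a$ is periodic if $a(t+\pi)=a(t)+\pi$. Distinct circles $C_s,C_t$ meet only on $\mathsf A$, and only when $s\equiv t \pmod{\pi/n}$.

Let $a=-\pi/2$ on a short closed interval about $0$. Let $a=\pi/2$ on a short closed interval about each $j\pi/n$, for $1\le j\le n$. On the remaining part of $(j\pi/n,(j+1)\pi/n)$, let $a$ increase strictly if $j=0$. For $1\le j\le n-1$, require there that $0<a<\pi$ and that $\cos a$ have sign $(-1)^j$.

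The curve $x_a$ meets $\mathsf A$ only once, so it is embedded. Between consecutive arcs on $\mathsf B$, the angle $\arg z_1$ runs from just above $0$ to just below $\pi$. Lemma 5 applies with $t_j=(j-\frac12)\pi/n$ and produces the prescribed knot.

One of $x_a,x_a^\perp$ lies on $\mathsf A$ exactly when $a\in\frac\pi2\mathbb Z$. Perturb $a$ slightly so that this happens at finitely many times, no two congruent modulo $\pi/n$. The pair is then admissible. ∎

**Remark 1.** Birman and Menasco [BM] found closed 3-braids with equal knot types and Bennequin numbers that are not contact isotopic. By Theorem 6, these occur as directrices already in Maslov index two.

## 4. The classical invariants of the directrices

For coprime integers $p,q$ with $p+q>0$, consider the transversal torus knot
$$T(p,q):\quad s\mapsto\tfrac1{\sqrt2}(e^{ips},e^{iqs}).$$

**Theorem 7.** *Consider closed generic timelike curves of Maslov index $m$.*

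1. *If $m=1$, the directrices form an embedded link. It is contact isotopic to two parallel copies of $T(p,q)$ on the Clifford torus, where, for some $r\ge0$,*
$$(p,q)=(r+1,-r)\ \text{ if }\sigma^*=1,\qquad (p,q)=(2r+1,1-2r)\ \text{ if }\sigma^*=\tfrac12 .$$
*All these links occur. They satisfy $\operatorname{Lk}(\Gamma,\Gamma^*)=pq$ and $\mathbf b(\Gamma)=\mathbf b(\Gamma^*)=pq-p-q$.*
2. *For each $m\ge2$, the triple $(\mathbf b(\Gamma),\mathbf b(\Gamma^*),\operatorname{Lk}(\Gamma,\Gamma^*))$ takes every value in $(2\mathbb Z+1)^2\times\mathbb Z$.*

*Proof.* (1) By Lemma 1, every pair $(\gamma,x)$ of Maslov index one is admissible. Any homotopy of such pairs is therefore a contact isotopy. By Lemma 2, we may assume that $L(t)=e^{it}\mathbb R^2$, with period $\pi$. We can then deform the section to
$$x(t)=e^{it}(\cos jt,\sin jt),\qquad j\in\mathbb Z .$$
This section is periodic for odd $j$ and antiperiodic for even $j$. In the unitary coordinates $(z_1\pm iz_2)/\sqrt2$,
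$$x=\tfrac1{\sqrt2}\big(e^{i(1+j)t},e^{i(1-j)t}\big),\qquad x^\perp=\tfrac1{\sqrt2}\big(ie^{i(1+j)t},-ie^{i(1-j)t}\big).$$
Since $\mathrm U(2)$ is connected, this gives the stated list, after exchanging the coordinates if $j<0$. Proposition 4 realizes each member. Parallel curves of type $(p,q)$ have linking number $pq$, and $T(p,q)$ is a closed $p$-braid with exponent sum $q(p-1)$.

(2) Use the model from the proof of Theorem 6(2), with $n=2m-1\ge3$. Choose distinct $s_1,s_2,s_3\in(0,\pi/n)$, and put $t_i=s_i+\pi/n$. Prescribe
$$(a(s_i),a(t_i))=(0,\pi),\quad(-\tfrac\pi2,\tfrac\pi2),\quad(0,\tfrac\pi2)\qquad\text{for }i=1,2,3 .$$
Extend $a$, with $a(t+\pi)=a(t)+\pi$, so that $a^{-1}(\frac\pi2\mathbb Z)$ is finite modulo $\pi$ and contains no other pair congruent modulo $\pi/n$. There are then exactly three double points: one of $x_a$, one of $x_a^\perp$, and one between the two curves.

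Near each double point, the two branches meet the pages on two distinct lines through the origin. Their real coordinates form a path in $\mathbb R^2$ passing once through $(0,0)$. Replace it by a $C^0$-close path avoiding $(0,0)$, with any desired number of additional turns around that point. This is achieved by changing $a$ near $s_i$ and $t_i$, and it gives an admissible pair.

Each additional turn is one crossing change, with sign determined by the direction of the turn. It changes a Bennequin number by $\pm2$ at the first two double points, and the linking number by $\pm1$ at the third. The three choices are independent, so Proposition 4 finishes the proof. ∎

## 5. The Maslov index and the HOMFLYPT polynomial

### 5.1. A polynomial invariant of transversal knots

Normalize the HOMFLYPT polynomial by
$$v^{-1}P(K_+)-vP(K_-)=zP(K_0),\qquad P(\text{unknot})=1 .$$
For a knot, put $P_0(K;v)=P(K;v,0)\in\mathbb Z[v^{\pm2}]$.

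Suppose that $K_\pm$ are knots, and that the smoothing $K_0$ has components $K_1,K_2$ with linking number $l$. The formula of Lickorish and Millett [LM] for the lowest coefficient of $P(K_0)$ gives
$$v^{-1}P_0(K_+)-vP_0(K_-)=v^{2l}(v^{-1}-v)P_0(K_1)P_0(K_2).\tag{5.1}$$

**Definition 3.** For a transversal knot $K$, put $y=1-v^2$ and
$$\Phi(K)=y\,v^{-\mathbf b(K)-1}P_0(K;v)=\sum_{e\ge1}c_e(K)\,y^e .$$

By the Morton–Franks–Williams inequality [Mo, FW], $P_0$ contains no power of $v$ below $\mathbf b(K)+1$. Thus $\Phi(K)\in y\,\mathbb Z[y]$. For the circle $\mathsf A$, we have $\Phi=y$.

Let a transversal loop have exactly one double point, with independent tangents. It has two resolutions $K_\pm$. Cutting at the double point and rounding the corners gives two transversal knots $K_1,K_2$, which we call its *lobes*.

**Lemma 8.** $\Phi(K_+)-\Phi(K_-)=\Phi(K_1)\Phi(K_2)$.

*Proof.* Computing writhes in a generic front projection gives
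$$\mathbf b(K_\pm)=\mathbf b(K_1)+\mathbf b(K_2)+2l\pm1 .$$
Now multiply (5.1) by $y\,v^{-\mathbf b(K_+)}$. ∎

### 5.2. Splitting and deforming carried loops

**Lemma 9.** *The loops carried by positive loops of index $\mu$ form a $C^1$-open set. If such a loop has exactly one double point, with independent tangents, then its lobes can be rounded so that they are carried by positive loops of indices $\mu_1,\mu_2$ satisfying*
$$\mu_1+\mu_2=\mu+1 .$$

*Proof.* For $x=(z_1,z_2)\in S^3$, put $E=(-\bar z_2,\bar z_1)$. Then $(x,E)\in\mathrm{SU}(2)$. Along a transversal curve,
$$x'=ifx+gE,\qquad E'=-\bar g\,x-ifE,$$
where $f>0$ and $g$ is complex.

The Lagrangian planes containing $x$ are spanned by $x$ and $e^{i\psi}E$, with $\psi\in\mathbb R/\pi\mathbb Z$. This basis has determinant $e^{i\psi}$, and in it
$$q=\begin{pmatrix}f&\operatorname{Im}(e^{-i\psi}g)\\ \operatorname{Im}(e^{-i\psi}g)&\psi'-f\end{pmatrix}.$$
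Thus $x$ is carried with index $\mu$ exactly when there is a function $\psi$ that increases by $\pi\mu$ over each period and satisfies
$$\psi'>f+\frac{(\operatorname{Im}e^{-i\psi}g)^2}{f}.\tag{5.2}$$
The inequality is strict and involves only $x$ and $x'$. This proves openness.

Suppose that $x(s)=x(t)$, with $s<t$ in one period. Perturbing $\psi$, we may assume that
$$\pi j<\psi(t)-\psi(s)<\pi(j+1)$$
for an integer $j$. The increase of $\psi$ on the other lobe lies strictly between $\pi(\mu-j-1)$ and $\pi(\mu-j)$.

Round each corner within a parameter interval of length $\delta$. Positively transversal vectors form a convex cone, so we can keep the velocities in a compact set of such vectors, independent of $\delta$. The right side of (5.2) is then bounded independently of $\delta$ and $\psi$.

On each lobe, raise the total increase of $\psi$ to the next multiple of $\pi$, making the additional increase in an interval of length $2\delta$ about the corner. The required amount is positive and independent of $\delta$. For small $\delta$, we can therefore make $\psi'$ exceed the bound wherever a change is made. The resulting indices are $j+1$ and $\mu-j$. ∎

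**Lemma 10.** *Let $\mu\ge3$. Any loop carried with index $\mu$ is homotopic, through loops carried with index $\mu$, to the circle $\mathsf A$.*

*Proof.* By Lemma 2, we may deform the carrying loop to
$$L(t)=e^{2it}\mathbb R\times e^{i(\mu-2)t}\mathbb R,\qquad t\in\mathbb R/\pi\mathbb Z,$$
and transport the section along the deformation. It becomes some $x_a$.

If $\mu$ is odd, periodicity gives $a(t+\pi)=2\pi j-a(t)$ for an integer $j$. The linear homotopy to $a\equiv\pi j$ preserves this condition and ends at a parametrization of $\mathsf A$.

If $\mu$ is even, then $a(t+\pi)=a(t)+2\pi j$, and it suffices to change $j$ by $\pm1$. In (2.1), let $\beta$ run once, at constant speed, around a parallel of $S^2$. Its speed is at most $2/\mu<1$. Move the parallel from the north pole to the south pole, and return through constant curves. This closed family of positive loops sweeps out a torus whose projection to $S^2$ has degree $\pm1$.

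The unit circle bundle of the tautological plane bundle over $\mathcal E^{1,2}$ is $\mathrm U(2)$. Since $\pi_1(\mathrm U(2))\to\pi_1(\mathcal E^{1,2})$ is an isomorphism, this bundle has Euler number $\pm1$ on $S^2$. Transporting a section around our family therefore changes its winding number by $\pm1$. By Lemma 2, we may base the family at $L$. Repeating it in the appropriate direction gives $j=0$, and we then deform $a$ to zero. ∎

### 5.3. Loops of index two

For $d\ge1$, let $\mathcal R_d\subset y\,\mathbb Z[y]$ be the additive group of polynomials $\sum c_ey^e$ such that
$$\operatorname{ord}_2c_e\ge s_2(e)-d\quad\text{for all }e .$$
Here $\operatorname{ord}_2$ is the 2-adic valuation, with $\operatorname{ord}_20=\infty$. Since $s_2(e+e')\le s_2(e)+s_2(e')$, we have
$$\mathcal R_d\subset\mathcal R_{d+1},\qquad \mathcal R_d\,\mathcal R_{d'}\subset\mathcal R_{d+d'}.\tag{5.3}$$

**Lemma 11.** *If a knot $K$ is carried by a positive loop of index two, then $\Phi(K)\in\mathcal R_1$.*

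*Proof.* The proof of Theorem 7(1), applied to a periodic section, shows that $K$ is contact isotopic to $T_r=T(r+1,-r)$ for some $r\ge0$. Put $\Phi_r=\Phi(T_r)$, so that $\Phi_0=y$. We claim that
$$\Phi_r=\Phi_{r-1}-\sum_{i+j=r-1}\Phi_i\Phi_j\qquad(r\ge1).\tag{5.4}$$

In the braid group on $n$ strands, write $\delta_n=\sigma_{n-1}\cdots\sigma_1$. The full twist is
$$\Delta_n^2=\delta_n^n=\Delta_{n-1}^2\,\sigma_{n-1}\cdots\sigma_1\sigma_1\cdots\sigma_{n-1}.$$
For $n=r+1$, the knot $T_r$ is the closure of $\delta_n\Delta_n^{-2}$. Consider the braids
$$W_j=\delta_n\Delta_{n-1}^{-2}\,\sigma_{n-1}^{-1}\cdots\sigma_j^{-1}\sigma_j^{-1}\cdots\sigma_{n-1}^{-1}\quad(1\le j<n),\qquad W_n=\delta_n\Delta_{n-1}^{-2}.$$
The closure of $W_1$ is $T_r$. The closure of $W_n$ is a positive Markov stabilization of $T_{r-1}$. Changing one of the two middle crossings $\sigma_j^{-1}$ turns $W_j$ into $W_{j+1}$.

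Now smooth that crossing, and read the word from left to right. One component consists of the strands starting at positions $1,\dots,j-1,n$. Deleting the other strands leaves $\delta_j\Delta_j^{-2}$. The second component consists of the $l=n-j$ strands starting at $j,\dots,n-1$, and its braid is
$$\Delta_{l-1}^{-2}\,\sigma_{l-1}^{-1}\cdots\sigma_1^{-1}=\Delta_l^{-2}\delta_l .$$
The lobes are thus $T_{j-1}$ and $T_{r-j}$. Summing Lemma 8 over $j$ proves (5.4).

The series $G=\sum_r\Phi_rt^r$ therefore satisfies $(1-t)G+tG^2=y$. Its solution is
$$G=\sum_{e\ge1}(-1)^{e-1}\,\mathrm{Cat}_{e-1}\,\frac{t^{e-1}}{(1-t)^{2e-1}}\,y^e,\qquad \mathrm{Cat}_{e-1}=\frac{(2e-2)!}{e!\,(e-1)!}.$$
Hence the Catalan number $\mathrm{Cat}_{e-1}$ divides $c_e(T_r)$ for every $r$. Legendre's formula $\operatorname{ord}_2(N!)=N-s_2(N)$ gives $\operatorname{ord}_2\mathrm{Cat}_{e-1}=s_2(e)-1$, as required. ∎

### 5.4. The divisibility theorem

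**Theorem 12.** *Let $K$ be a transversal knot carried by a positive loop of index $\mu$. Then*
$$\operatorname{ord}_2c_e(K)\ \ge\ s_2(e)+1-\mu\qquad\text{for all } e\ge1 .$$
*In particular, this holds with $\mu=2m/\sigma^*$ for any embedded directrix of a closed generic timelike curve of Maslov index $m$ and spin $\sigma^*$.*

*Proof.* We show by induction that $\Phi(K)\in\mathcal R_{\mu-1}$. By Lemma 1, $\mu\ge2$, and the case $\mu=2$ is Lemma 11.

Let $\mu\ge3$. By Lemma 10, $K$ can be joined to $\mathsf A$ through loops carried with index $\mu$. By the openness in Lemma 9, we may put this homotopy in general position. It is then a contact isotopy except at finitely many instants, at each of which a single crossing changes. Lemma 8 expresses $\Phi(K)-y$ as a finite sum of terms $\pm\Phi(K_1)\Phi(K_2)$, where $K_1,K_2$ are the lobes at such an instant.

By Lemma 9, these lobes are carried with indices satisfying $\mu_1+\mu_2=\mu+1$. Both indices are at least $2$, so both are less than $\mu$. The induction hypothesis and (5.3) give
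$$\Phi(K_1)\Phi(K_2)\in\mathcal R_{\mu_1-1}\,\mathcal R_{\mu_2-1}\subset\mathcal R_{\mu-1}.$$
Since also $y\in\mathcal R_{\mu-1}$, the result follows. ∎

**Corollary 13.** *Let $K$ be an embedded directrix of a closed generic timelike curve of Maslov index $m$, and let $d\ge1$.*

1. *If $K$ is an unknot with $\mathbf b(K)=3-2^{d+1}$, then $m\ge(d+1)/4$.*
2. *If $K$ has the topological type of the connected sum of $2^d-1$ figure-eight knots, then $m\ge d/4$, whatever its Bennequin number.*

*For spin $1$, both bounds are doubled.*

*Proof.* Put $\mu=2m/\sigma^*\le4m$.

(1) We have $\Phi(K)=y(1-y)^{e-1}$, where $e=2^d-1$. Thus $c_e=\pm1$ and $s_2(e)=d$. Theorem 12 gives $\mu\ge d+1$.

(2) Put $X=v^2$ and work modulo $2$. By Theorem 12, $\Phi(K)$ is a sum of powers $y^e$ with $s_2(e)\le\mu-1$. Each such power is a product of at most $\mu-1$ distinct factors $1+X^{2^i}$. Hence every monomial $X^f$ of $\Phi(K)$ satisfies $s_2(f)\le\mu-1$.

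The figure-eight knot has $P_0=X^{-1}-1+X$, and $P_0$ is multiplicative under connected sum. Therefore
$$\Phi(K)\equiv X^MH,\qquad H=(1+X)(1+X+X^2)^{2^d-1},$$
for some $M\ge0$ depending on $\mathbf b(K)$. Modulo $2$ and $X^{2^d}$,
$$H\equiv\frac{1+X}{1+X+X^2}\equiv\frac{1+X^2}{1+X^3}.$$
So $X^j$ occurs in $H$ whenever $0\le j<2^d$ and $j\not\equiv1\pmod3$.

Choose $0\le j<2^d$ with $M+j\equiv-1\pmod{2^d}$. If $j\equiv1\pmod3$, replace $j$ by $j-1$. Then $X^{M+j}$ occurs in $\Phi(K)$, and $s_2(M+j)\ge d-1$. Hence $\mu\ge d$. ∎

**Remark 2.** By Theorem 6, every knot has a least Maslov index in which it occurs as a directrix. This invariant is at most $\lfloor n/2\rfloor+1$, where $n$ is the braid index. By Corollary 13 it is unbounded: for every $m$, infinitely many knot types fail to occur in any Maslov index up to $m$.
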